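# A short proof of the upper bound for integers with a smooth totient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banks, Friedlander, Pomerance and Shparlinski bounded the number of $n\le x$ for which $\varphi(n)$ has no prime factor exceeding $y$. We prove their theorem in its full range by one short argument, using only the prime number theorem and the Brun–Titchmarsh inequality. The argument also gives a wider range and a further term in the exponent.

## 1. Introduction

An integer is *$y$-smooth* if it has no prime factor exceeding $y$. For $x\ge y\ge2$, let $\Phi(x,y)$ be the number of $n\le x$ for which $\varphi(n)$ is $y$-smooth, and put $u=\log x/\log y$. We write $\log_k$ for the $k$-fold iterated logarithm. The letter $p$ always denotes a prime.

**Theorem 1** (Banks, Friedlander, Pomerance and Shparlinski [2]). *Fix $\varepsilon>0$. As $u\to\infty$, uniformly for $y\ge(\log_2x)^{1+\varepsilon}$,*
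$$
\Phi(x,y)\le x\exp\bigl(-u(\log_2u+\log_3u+o(1))\bigr).\tag{1}
$$

### Previous work

A weaker bound was stated in [1], with a gap in its proof that was repaired in [2]. Theorem 1 is the best previous bound I know.

The proof in [2] consists of two separate arguments. For small $y$ it uses Rankin's method, with further subdivisions according to the sizes of the primes and of $y$. For large $y$ it uses a Hildebrand-type inequality and an induction on $u$. Its inputs include the Pomerance–Shparlinski bound for smooth shifted primes [10], de Bruijn's estimates for smooth numbers and for the Dickman function, and a prime sum estimate from [9] that rests on the prime number theorem.

Li [5] recently applied Theorem 1, quoting it from [2]. He reports that an accompanying Lean development proves the bounds he needs, in which $\log y=(\log x)^{1/2+o(1)}$. I have not examined that code. I know of no paper other than [2] that proves the theorem in its full range.

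The bound is expected to be sharp. Assuming a weak Elliott–Halberstam conjecture, Lamzouri [4] showed that $\Phi(x,x^{1/u})\sim\sigma(u)x$ for fixed $u$, where $\sigma(u)=\exp(-u(\log_2u+\log_3u+o(1)))$ as $u\to\infty$. The underlying distribution law for the prime factors of $p-1$ has recently been announced in [8]. Neither result is used here.

### What is new

The proof in Section 2 treats all $y$ at once. It needs no induction, no Dickman function, and no prior estimate for smooth numbers or smooth shifted primes. It rests on two observations.

1. We write $n^\alpha$ as a divisor sum with nonnegative terms, and use this identity twice, first for $n$ and then for $p-1$. The resulting Euler products involve $(p^\alpha-1)/p$, where Rankin's method has $p^\alpha/p$. This removes the factor $\log y$ that makes Rankin's method fail when $u$ grows slowly.

2. Before expanding $(p-1)^\alpha$, we remove from $p-1$ a divisor between $\sqrt y$ and $y$. Every modulus that then occurs is less than $p/\sqrt y$, and for such moduli the Brun–Titchmarsh inequality is strong enough.

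The divisor-sum form of Rankin's method is a known device for counting smooth numbers; I recall it from Granville and Soundararajan [3]. Bounding a sum over shifted primes by a second Euler product is an idea used by Pomerance [9] and in [1, 2]. Our final choice of parameter is the one in [2].

Section 3, which is not needed for Theorem 1, gives two refinements that appear to be new.

### Results used

The proof of Theorem 1 quotes two classical results. One is the prime number theorem, $\sum_{p\le t}\log p\sim t$. The other is the Brun–Titchmarsh inequality [6, Theorem 2]: the number $\pi(t;d,1)$ of primes $p\le t$ with $p\equiv1\pmod d$ satisfies
$$
\pi(t;d,1)\le\frac{2t}{\varphi(d)\log(t/d)}\qquad(t>d\ge1).
$$

## 2. Proof of Theorem 1

Let $u\ge2$, and let $A$ be a parameter with $2\le A\le y/2$. Define $\alpha\in(0,1)$ by $y^\alpha=A$, so that $x^\alpha=A^u$. Let $J$ be the multiplicative function with $J(p^k)=p^{k\alpha}-p^{(k-1)\alpha}$ for $k\ge1$. Then
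$$
J\ge0\qquad\text{and}\qquad n^\alpha=\sum_{d\mid n}J(d).
$$
Let $\mathcal P$ be the set of primes $p\le x$ for which $p-1$ is $y$-smooth. It contains every prime $p\le y$. Put
$$
b(p)=\sum_{k\ge1}\frac{J(p^k)}{\varphi(p^k)}=\frac{p^\alpha-1}{(p-1)(1-p^{\alpha-1})},
\qquad S=\sum_{p\le y}b(p),
\qquad T=\sum_{\substack{p\in\mathcal P\\ p>y}}b(p).
$$
Let $\mathcal N$ be the set of positive integers with all prime factors in $\mathcal P$. Taking Euler products and using $1+b\le e^b$, we have
$$
\sum_{d\ y\text{-smooth}}\frac{J(d)}{\varphi(d)}\le e^{S},
\qquad
\sum_{d\in\mathcal N}\frac{J(d)}{\varphi(d)}\le e^{S+T}.\tag{2}
$$

### Step 1. Counting the integers

If $p\mid n$ then $p-1\mid\varphi(n)$. So every $n$ counted by $\Phi(x,y)$ lies in $\mathcal N$, as do its divisors. Since $\sum_{m\le z}m^{-\alpha}\le z^{1-\alpha}/(1-\alpha)$ for all $z>0$,
$$
\Phi(x,y)\le\sum_{\substack{n\le x\\ n\in\mathcal N}}\frac1{n^{\alpha}}\sum_{d\mid n}J(d)
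\le\sum_{d\in\mathcal N}\frac{J(d)}{d^\alpha}\sum_{m\le x/d}\frac1{m^{\alpha}}
\le\frac{x^{1-\alpha}}{1-\alpha}\sum_{d\in\mathcal N}\frac{J(d)}d .
$$
Now $1/(1-\alpha)=1+\log A/\log(y/A)\ll A$ and $d\ge\varphi(d)$. Hence (2) gives
$$
\Phi(x,y)\ll xA^{1-u}e^{S+T}.\tag{3}
$$

### Step 2. The primes above $y$

Let $p\in\mathcal P$ with $p>y$. We have $p^{\alpha-1}\le A/y\le1/2$ and $p^\alpha-1\le(p-1)^\alpha$. Therefore
$$
b(p)\le 4(p-1)^\alpha/p .
$$

The number $p-1$ is $y$-smooth, and it exceeds $\sqrt y$ because $y\ge4$. It therefore has a divisor $r$ with $\sqrt y<r\le y$. Indeed, take a prime factor exceeding $\sqrt y$ if there is one. Otherwise multiply its prime factors together, with multiplicity, until the product first exceeds $\sqrt y$. It follows that
$$
(p-1)^\alpha=r^\alpha\sum_{d\mid(p-1)/r}J(d)\le A\sum_{\substack{d\mid p-1\\ d\sqrt y<p}}J(d).
$$
Every $d$ here is $y$-smooth. Summing over $p$, we get
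$$
T\le4A\sum_{d\ y\text{-smooth}}J(d)\sum_{\substack{d\sqrt y<p\le x\\ p\equiv1\ (\mathrm{mod}\ d)}}\frac1p .
$$
The inner sum is empty unless $d\sqrt y<x$. In that case partial summation and the Brun–Titchmarsh inequality bound it by
$$
\frac{\pi(x;d,1)}x+\int_{d\sqrt y}^x\frac{\pi(t;d,1)}{t^2}\,dt
\le\frac2{\varphi(d)}\left(\frac1{\log\sqrt y}+\int_{\sqrt y}^{x}\frac{ds}{s\log s}\right)
\ll\frac{\log u}{\varphi(d)},
$$
since the last integral equals $\log(2u)$. Thus $T\ll Ae^S\log u$ by (2). Inserting this in (3) gives, with an absolute implied constant,
$$
\boxed{\ \Phi(x,y)\le xA^{-u}\exp\bigl(O(Ae^{S}\log u)\bigr)\qquad(u\ge2,\ \ 2\le A\le y/2).\ }\tag{4}
$$

### Step 3. The primes up to $y$

Fix $c,\delta\in(0,1)$, and suppose that $\alpha\le1-c$. The function
$$
f(t)=\frac{t^\alpha-1}{t\log t}=\int_0^\alpha t^{s-1}\,ds
$$
is positive and decreasing on $[1,\infty)$, with $f(1)=\alpha<1$. The formula for $b(p)$ gives
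$$
b(p)\le f(p)w(p),\qquad\text{where } w(p)=(1-p^{-c})^{-2}\log p.
$$
By the prime number theorem, $W(t)=\sum_{p\le t}w(p)\sim t$. So there is a constant $C=C(c,\delta)>0$ with $W(t)\le C+(1+\delta)(t-1)$ for all $t\ge1$. Since $-f'\ge0$, partial summation gives
$$
S\le f(y)W(y)-\int_1^yW(t)f'(t)\,dt\le C+(1+\delta)\int_1^yf(t)\,dt .
$$
Substituting $v=t^\alpha$, we obtain, as $A\to\infty$ and uniformly in $y$,
$$
S\le C+(1+\delta)\int_1^A\frac{v-1}{v\log v}\,dv=(1+\delta+o(1))\frac A{\log A}.\tag{5}
$$

### Step 4. Choosing $A$

Assume the hypotheses of Theorem 1. Fix $\delta\in(0,1)$ and take
$$
A=e^{-\delta}\log u\,\log_2u .
$$
As $u\to\infty$ we have $x\ge2^u\to\infty$, and hence $y\to\infty$. So eventually $u\le\log x$, which gives $y\ge(\log u)^{1+\varepsilon}$. For large $u$ we therefore have $2\le A\le y/2$, and also $\alpha\le1-c$ with $c=\varepsilon/(2+2\varepsilon)$. Thus (4) and (5) apply.

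Since $A/\log A\sim e^{-\delta}\log u$, (5) gives $e^S\le u^{\kappa+o(1)}$, where $\kappa=(1+\delta)e^{-\delta}<1$. Hence $Ae^S\log u=o(u)$, and (4) becomes
$$
\Phi(x,y)\le xA^{-u}e^{o(u)}=x\exp\bigl(-u(\log_2u+\log_3u-\delta+o(1))\bigr).
$$
All estimates are uniform in $y$, and $\delta$ is arbitrary. This proves Theorem 1. $\blacksquare$

## 3. Two refinements

Both refinements follow from (4) by estimating $S$ more carefully.

**Theorem 2.** *The bound (1) holds whenever $u\to\infty$ and $y/(\log_2x\,\log_3x)\to\infty$.*

This range is nearly optimal. For $y=\frac12\log_2x\,\log_3x$, the right side of (1) is $(\frac12+o(1))^u<1$, so (1) is false.

*Proof.* Choose $A$ as in Step 4. Then $A\to\infty$ and $y/A\to\infty$, so (4) applies. Put $\beta=1-\alpha$. We have
$$
\frac1{\beta\log A}=\frac1{\log A}+\frac1{\log(y/A)}\to0 .
$$
For every $p$ we have $b(p)\le(1-2^{-\beta})^{-1}\ll1/\beta\ll\log A$. For $p>\sqrt A$ we have $p^{-\beta}\le A^{-\beta/2}\to0$, so $b(p)=(1+o(1))f(p)\log p$ uniformly. Hence
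$$
S\le O(\sqrt A\log A)+(1+o(1))\sum_{p\le y}f(p)\log p .
$$
Apply the partial summation of Step 3 to the last sum, with $\log p$ in place of $w(p)$. This requires only $0<\alpha<1$, and gives $S\le(1+\delta+o(1))A/\log A$. The last paragraph of Step 4 finishes the proof. $\blacksquare$

**Theorem 3.** *Under the hypotheses of Theorem 1,*
$$
\Phi(x,y)\le x\exp\left(-u\left(\log_2u+\log_3u+\frac{\log_3u-1+o(1)}{\log_2u}\right)\right).
$$
*In particular, $\Phi(x,y)\le x(\log u\,\log_2u)^{-u}$ once $u$ is sufficiently large in terms of $\varepsilon$.*

*Proof.* Fix $\delta\in(0,1)$. Put $M=\log_2u+\log_3u-1$ and take $A=(M-\delta)\log u$. As in Step 4, we have $2\le A\le y/2$ and $\alpha\le1-c$ for large $u$. Also
$$
\log A=\log_2u+\log_3u+\frac{\log_3u-1-\delta+o(1)}{\log_2u}.\tag{6}
$$

We use the prime number theorem in the form $\sum_{p\le t}\log p=t+O(t/(\log 2t)^2)$; see [7, Theorem 6.9]. Since $w(p)=\log p+O_c(p^{-c}\log p)$, there is a constant $C=C(c)>0$ such that
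$$
W(t)\le C+\int_1^t\left(1+\frac C{(\log 2s)^2}\right)ds\qquad(t\ge1).
$$
Insert this in the partial summation of Step 3. Substituting $v=t^\alpha$ and using $v\le t$, we obtain
$$
S\le C+\int_1^A\left(1+\frac C{(\log 2v)^2}\right)\frac{v-1}{v\log v}\,dv
=\frac A{\log A}+\frac{A}{(\log A)^2}+O_c\!\left(\frac A{(\log A)^3}\right).
$$
The right side is $A/(\log A-1+o(1))$, which equals $A/(M+o(1))$ by (6). Therefore
$$
S\le\log u-(\delta+o(1))\frac{\log u}{\log_2u},
$$
and so $Ae^S\log u=o(u/\log_2u)$. Since $\delta$ is arbitrary, the theorem follows from (4) and (6). $\blacksquare$
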